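\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Brown measure with arbitrary covariance and drift]
{The Brown measure of free multiplicative Brownian motion
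with arbitrary covariance and drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Driver, Hall, and Kemp computed the Brown measure of the free analog of the
standard Brownian motion on $\mathsf{GL}(N;\mathbb C)$. We extend their theorem
to the free analog of a general left-invariant diffusion. The covariance is
operator valued, and the drift and initial condition are arbitrary bounded
operators. In every case, the Brown measure is determined by a boundary value
problem of Euler--Arnold type in the algebra of coefficients. For a process
starting at the identity, this problem reduces to a single equation involving
the hyperbolic cotangent.

When the covariance is uniformly elliptic with constant $\kappa$, the Brown
measure consists of an atom at zero, of mass equal to the dimension of the
kernel of the initial condition, and a strictly positive, real analytic density
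on an open set $\Sigma_t$. The density obeys the sharp bound
$1/(\pi\kappa t|\lambda|^2)$. We give closed formulas for circular noise with
any drift, and we show that every uniformly elliptic Hermitian metric leads to
Biane's region, up to a change of time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brown measure and Brownian motion on $\mathsf{GL}(N;\mathbb C)$}

Let $\cA$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
For $y\in\cA$, let $\ell(y)=\tau[\log|y|]$ be the logarithm of the
Fuglede--Kadison determinant. The \textbf{Brown measure} \cite{Br} of $y$ is the
probability measure
\[
\mu_y=\frac1{2\pi}\Delta_\lambda\,\ell(y-\lambda).
\]
For a matrix, it is the empirical distribution of the eigenvalues.

Biane's \textbf{free multiplicative Brownian motion} \cite{Biane} solves
$db_t=b_t\,dc_t$ with $b_0=1$, where $c$ is a free circular Brownian motion. It
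is the large-$N$ limit of the standard Brownian motion on
$\mathsf{GL}(N;\mathbb C)$ \cite{Kemp}. Put
\[
T(\lambda)=|\lambda-1|^2\,\frac{\log(|\lambda|^2)}{|\lambda|^2-1}.
\]
Driver, Hall, and Kemp \cite{DHK} proved that $\mu_{b_t}$ is absolutely
continuous and lives on Biane's region $\{T<t\}$, where it has the strictly
positive, real analytic density
\begin{equation}\label{DHK.eq}
\frac1{4\pi|\lambda|^2}\left(\frac2t+\frac{\partial}{\partial\theta}\,
\frac{2r_t(\theta)\sin\theta}{r_t(\theta)^2+1-2r_t(\theta)\cos\theta}\right).
\end{equation}
Here $\theta=\arg\lambda$, and $r_t(\theta)>1$ solves
$T(r_t(\theta)e^{i\theta})=t$.

\subsection{Earlier extensions}

Ho and Zhong \cite{HZ} extended \eqref{DHK.eq} to unitary initial conditions.
Hall and Ho \cite{HH} then replaced $c$ by an elliptic Brownian motion, again
with a unitary initial condition. For a non-negative initial condition,
Eaknipitsari and Hall \cite{EH} obtained results on the support. Brown measures
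of random walks with $R$-diagonal steps were computed in \cite{Lima}. Finally,
Brailovskaya, Cook, Kemp, and Parraud \cite{BCKP} proved that the eigenvalues of
the matrix Brownian motions with elliptic noise converge to the corresponding
Brown measure, for general initial conditions.

In all these works, the increments of the underlying matrix process are
invariant under unitary conjugation. For a diffusion, this symmetry leaves only
finitely many parameters in the generator. It is the reason that the
regularized determinant satisfies a closed PDE in finitely many variables, which
is the starting point of \cite{DHK,HZ,HH,EH}.

More is known in the additive setting. The Brown measure of $a+c_t$ was found
for normal $a$ by Bordenave, Caputo, and Chafa\"{\i} \cite{BCC}, and for
arbitrary $a$ by Zhong \cite{Zhong} and Belinschi, Yin, and Zhong \cite{BYZ}. Its
density is at most $1/(\pi t)$. Alt and Kr\"uger \cite{AK} treated deformed
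$L^\infty$-valued circular elements by means of a Dyson equation.

\subsection{General left-invariant diffusions}

A general left-invariant diffusion on $\mathsf{GL}(N;\mathbb C)$ solves a
Stratonovich equation $dB=B\circ(dZ+a\,dt)$. Here $a$ is any matrix and $Z$ is a
Brownian motion in the Lie algebra with any covariance. Such a $Z$ can always be
written as a sum of terms $p\,\sigma\,q$, with $p,q$ fixed matrices and $\sigma$
taken from a family of independent Hermitian Brownian motions.

In this paper we compute the Brown measure of the free version of this process.
No symmetry is assumed, and no normality, commutation, or freeness relation is
imposed on the coefficients. We work with the free process throughout, and do
not address convergence of eigenvalues as $N\to\infty$.

\section{Statement of main results}

\subsection{The process}

Let $\cB\subset\cA$ be a von Neumann subalgebra and $E$ the trace-preserving
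conditional expectation onto $\cB$. Let $\sigma^1,\dots,\sigma^d$ be semicircular
Brownian motions, free from each other and from $\cB$. Write
$(p\otimes q)\sharp\sigma=p\sigma q$. By the norm inequality of Biane and
Speicher \cite[Section 3.2]{BS}, the expression
\[
Z_s=\sum_{j=1}^dU_j\sharp\sigma^j_s
\]
extends by continuity to all $U_j$ in the minimal $C^*$-tensor product
$\cB\otimes\cB^{\mathrm{op}}$. Fix such a $Z$ and any $a,x\in\cB$ with $x\ne0$.
From now on, $b$ denotes the solution of
\begin{equation}\label{SDE.eq}
db_s=b_s\,dZ_s+b_s\left(a+\tfrac12E[Z_1^2]\right)ds,\qquad b_0=x.
\end{equation}
This is the It\^o form of $db=b\circ(dZ+a\,ds)$. We fix the final time $t>0$.

For $y\in\cA$, put $\hat y=\diag(y,-y^*)\in M_2(\cA)$. We apply $E$ to matrices
entrywise, and we set $\Tr D=\tau(D_{11})+\tau(D_{22})$ and
$\ell(D)=\Tr\log|D|$. The \textbf{covariance} of $Z$ is the map
\[
\eta(G)=-E[\hat Z_1G\hat Z_1]
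=\mat{-E[Z_1G_{11}Z_1]}{E[Z_1G_{12}Z_1^*]}{E[Z_1^*G_{21}Z_1]}{-E[Z_1^*G_{22}Z_1^*]},
\qquad G\in M_2(\cB).
\]
By the free Wick formula, $\eta$ determines the joint law of $Z$ and $\cB$.

We call $Z$ \textbf{uniformly elliptic} with constant $\kappa>0$ if it has the
same covariance as $Z'+\sqrt\kappa\,c$, where $Z'$ is another process of the
above form and $c$ is a circular Brownian motion built from two further
semicircular ones. This is the free version of the condition that the covariance
dominate $\kappa$ times the standard covariance. In that case we assume, as we
may, that $Z=Z'+\sqrt\kappa\,c$.

\subsection{A formula for the Brown measure}

Consider the cone
\[
\cP=\left\{\left.\mat yvw{-y^*}\,\right|\,y,v,w\in\cA,\ v\ge0,\ w\ge0\right\}
\]
and let $\cP_\cB=\cP\cap M_2(\cB)$. The map $\eta$ sends $\cP_\cB$ into itself.
We encode the initial condition in the matrices $X_1=\diag(x,1)$ and
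$X_2=\diag(1,x^*)$.

Given a continuous path $\Lambda:[0,t]\to\cP_\cB$, we look for a $C^1$ path
$G:[0,t]\to\cP_\cB$ such that
\begin{equation}\label{BVP.eq}
\begin{gathered}
H=\Lambda+\eta(G),\qquad G'=GH-HG,\qquad N'=NH,\quad N(0)=1,\\
(X_1N(t)-X_2)\,G(t)=\tfrac12(X_1N(t)+X_2).
\end{gathered}
\end{equation}
No Brownian motion appears in this problem. The equation for $G$ has the form of
the Euler--Arnold equation for the geodesics of a left-invariant metric. For
$\lambda=e^z\neq0$ and $\eps\ge0$, we will take
\begin{equation}\label{Lambda.eq}
\Lambda=\mat{a-z/t}{\eps}{\eps}{-(a-z/t)^*}.
\end{equation}
Changing the branch of $z$ adds a scalar in $(2\pi i/t)\mathbb Z$ to $\Lambda$,
which does not change the set of solutions $G$.

\begin{definition}
A solution of \eqref{BVP.eq}--\eqref{Lambda.eq} with $\eps=0$ is
\textbf{nondegenerate} if $\tau(G_{12})$ and $\tau(G_{21})$ are strictly positive
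on $[0,t]$. We let $\Sigma_t$ be the set of $\lambda\ne0$ for which a
nondegenerate solution exists.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main.thm}
Suppose $Z$ is uniformly elliptic with constant $\kappa$. Then $\Sigma_t$ is
open. For $\lambda=e^z\in\Sigma_t$, the nondegenerate solution is unique up to
the rescaling
$(G_{12},G_{21})\mapsto(e^{\vartheta}G_{12},e^{-\vartheta}G_{21})$,
$\vartheta\in\mathbb R$, and $\tau(G_{11}(s))$ does not depend on $s$. The Brown
measure of $b_t$ is
\[
\mu_{b_t}=\tau\bigl(1_{\{0\}}(x^*x)\bigr)\,\delta_0
+1_{\Sigma_t}(\lambda)\,W_t(\lambda)\,d^2\lambda,
\]
where
\begin{equation}\label{W.eq}
W_t(\lambda)=-\frac1{\pi|\lambda|^2}\,\frac{\partial}{\partial\bar z}\tau(G_{11}).
\end{equation}
On $\Sigma_t$, the density is real analytic and satisfies
\begin{equation}\label{bound.eq}
0<W_t(\lambda)\le\frac1{\pi\kappa t|\lambda|^2}.
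\end{equation}
\end{theorem}

The constant in \eqref{bound.eq} cannot be lowered, since \eqref{DHK.eq} is
asymptotic to $1/(\pi t|\lambda|^2)$ as $t\to0$ \cite{DHK}.

Membership in $\Sigma_t$ can be decided by a linear problem. Let $g$ solve
\eqref{SDE.eq} with $Z'$ in place of $Z$ and with $g_0=1$. For example,
$g_s=e^{sa}$ when $Z=\sqrt\kappa\,c$.

\begin{proposition}\label{region.prop}
In the setting of Theorem \ref{main.thm}, let $\lambda\ne0$. If
$\tau(|g_tx-\lambda|^{-2})=\infty$, then $\lambda\in\Sigma_t$. Otherwise,
$\lambda\in\Sigma_t$ if and only if the integral operator on $C[0,t]$ with kernel
\[
(s,r)\mapsto\bigl\|g_s^{-1}\bigl(\lambda(g_tx-\lambda)^{-1}+1_{r<s}\bigr)g_r\bigr\|^2_{L^2(\tau)}
\]
has spectral radius greater than $1/\kappa$.
\end{proposition}

Ellipticity cannot simply be dropped from Theorem \ref{main.thm}. With
$Z=i\sigma^1$, $a=0$, and $x=1$, for instance, $b_t$ is unitary. The boundary
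value problem nevertheless determines the Brown measure in all cases. Here and
below, $G_\pm$ means $G\pm\frac12$, and similarly for other matrices.

\begin{theorem}\label{general.thm}
Let $Z$, $a$, and $x$ be arbitrary. For all $\lambda=e^z$ and $\eps>0$, the
problem \eqref{BVP.eq}--\eqref{Lambda.eq} has exactly one solution. As
$\eps\downarrow0$, the quantity
\begin{equation}\label{S.eq}
S(z,\eps)=\ell(X_1N(t)-X_2)-\frac12\int_0^t\re\Tr[G_+\eta(G_+)]\,ds
\end{equation}
decreases to
\begin{equation}\label{S0.eq}
S(z,0):=2\ell(b_t-\lambda)-\re z-t\re\tau(a).
\end{equation}
\end{theorem}

\subsection{Starting from the identity}

When $x=1$, the time variable disappears.

\begin{theorem}\label{coth.thm}
If $x=1$, the solutions in Theorems \ref{main.thm} and \ref{general.thm} are
constant in $s$, and \eqref{BVP.eq} reduces to the equation
\begin{equation}\label{coth.eq}
G=\frac12\coth\left(\frac t2\bigl(\Lambda+\eta(G)\bigr)\right),\qquad G\in\cP_\cB.
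\end{equation}
\end{theorem}

We give two applications. In the first, the noise is standard and the drift is
arbitrary.

\begin{corollary}\label{drift.cor}
Let $db=b\,dc+b\,a\,ds$ with $b_0=1$, where $a$ is any bounded operator $*$-free
from $c$. For $\lambda=e^z$ and $n\in\mathbb Z$, put $a_n=ta-z+2\pi in$. Then
\[
\Sigma_t=\Bigl\{\lambda\ne0\Bigm|\sum_{n}\tau(|a_n|^{-2})>1/t\Bigr\}.
\]
For $\lambda\in\Sigma_t$, let $h_n=(a_n^*a_n+u)^{-1}$ and
$k_n=(a_na_n^*+u)^{-1}$, where $u>0$ is determined by $\sum_n\tau(h_n)=1/t$. Then
\[
W_t(\lambda)=\frac1{\pi|\lambda|^2}\left(u\sum_n\tau(h_nk_n)
+\frac{\bigl|\sum_n\tau(a_nh_n^2)\bigr|^2}{\sum_n\tau(h_n^2)}\right).
\]
\end{corollary}

In the variable $z$, this is the additive formula of \cite{BCC,Zhong,BYZ}, with
every trace summed over the translates of $ta$ by $2\pi i\mathbb Z$.

In the second application, there is no drift and the noise corresponds to an
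arbitrary Hermitian inner product on the Lie algebra.

\begin{corollary}\label{hermitian.cor}
Let $x=1$ and $a=0$, and let $Z$ be uniformly elliptic with $E[Z_1yZ_1]=0$ for
all $y\in\cB$. Let $r_0$ be the spectral radius of the map
$\eta_0(y)=E[Z_1yZ_1^*]$ on $\cB$. Then $\Sigma_t=\{T<r_0t\}$.
\end{corollary}

Thus Biane's region is universal for such metrics, and its change of topology
occurs at $t=4/r_0$. In Section \ref{example.sec} we work out an anisotropic
example and recover \eqref{DHK.eq} from it.

\subsection{Deriving the formula}

The usual regularization replaces $|b_t-\lambda|^2$ by $|b_t-\lambda|^2+\eps$. We
instead regularize \emph{along the path}: we run the equations for $b$ and for
its inverse adjoint side by side and couple them at rate $\eps$. This amounts to
Hermitizing a first-order differential operator on $[0,t]$, which is a
continuous-time version of the cyclic linearization used in \cite{Lima}. The
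coupled propagator is $J$-expanding, as in the theory of canonical systems, and
this gives the invertibility we need.

In Section \ref{BVP.sec}, we replace the noise by a deterministic drift, one time
step after another. This interpolation takes the place of the method of
characteristics in \cite{DHK}, and \eqref{BVP.eq} plays the role of the Dyson
equation in \cite{AK}. In Section \ref{scalar.sec}, we use the circular part of
the noise to write $S$ as a critical value of a functional of two scalar
functions. Completing the square in its second variation, in two different ways,
gives the two inequalities in \eqref{bound.eq}. In Section \ref{limit.sec}, we
let $\eps$ tend to zero.

We write $y^{-*}=(y^*)^{-1}$, and $K$ denotes a finite constant that may change
from line to line. We use freely that $\ell$ is additive on products and upper
semicontinuous in norm, and that $\ell$ of a holomorphic operator-valued function
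is subharmonic \cite{Br}.

\section{The boundary value problem for $S$}\label{BVP.sec}

\subsection{Expanding matrices}

Let $J=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Multiplying
out shows that
\begin{equation}\label{cone.eq}
H\in\cP\iff HJ+JH^*\ge0,
\end{equation}
in which case $HJ+JH^*=\diag(H_{12},H_{21})$. We also have
\begin{equation}\label{XJX.eq}
X_1JX_1^*=X_2JX_2^*.
\end{equation}
Call an invertible $M\in M_2(\cA)$ \textbf{expanding} if $MJM^*-J\ge0$, and
\textbf{strictly expanding} if $MJM^*-J\ge\delta$ for some $\delta>0$. A product
of expanding matrices is expanding, and strictly so if one of the factors is.

\begin{lemma}\label{expanding.lem}
If $MJM^*-J\ge\delta>0$, then $D=X_1M-X_2$ is invertible and
\[
DD^*\ge K^{-1}\diag(1+xx^*,1+x^*x),
\]
where $K$ depends only on $\delta$ and an upper bound for $\|M\|$. If moreover
$M=LR$ with $L$ and $R$ expanding, then
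\[
\cC(L,R):=\tfrac12(X_1L-X_2R^{-1})^{-1}(X_1L+X_2R^{-1})
\]
belongs to $\cP$.
\end{lemma}

\begin{proof}
For a vector $\xi$, put $\xi_i=X_i^*\xi$, so that $D^*\xi=M^*\xi_1-\xi_2$. By
\eqref{XJX.eq},
\[
\delta\|\xi_1\|^2\le\langle JM^*\xi_1,M^*\xi_1\rangle-\langle J\xi_2,\xi_2\rangle
\le\|D^*\xi\|\bigl(2\|M\|\|\xi_1\|+\|D^*\xi\|\bigr).
\]
Hence $\|\xi_1\|$, and then also $\|\xi_2\|$, is at most $K\|D^*\xi\|$. This is
the stated bound, which implies invertibility because the algebra is finite.

Let $Q=X_1L-X_2R^{-1}=DR^{-1}$ and $C=\cC(L,R)$. Then
\begin{equation}\label{Cpm.eq}
C_+=Q^{-1}X_1L,\qquad C_-=Q^{-1}X_2R^{-1}.
\end{equation}
Since $CJ+JC^*=C_+JC_+^*-C_-JC_-^*$, we get from \eqref{XJX.eq} that
\[
Q(CJ+JC^*)Q^*=X_1(LJL^*-J)X_1^*+X_2R^{-1}(RJR^*-J)R^{-*}X_2^*\ge0.\qedhere
\]
\end{proof}

Now insert an invertible factor $Y=1+y$ between $L$ and $R$. From
\eqref{Cpm.eq},
\begin{gather*}
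\cC(LY,R)_-=(1+C_+y)^{-1}C_-,\\
\cC(L,YR)_+=\bigl(1-C_-(Y^{-1}-1)\bigr)^{-1}C_+,
\end{gather*}
and $\cC(LY,R)=Y^{-1}\cC(L,YR)Y$. For small $y$, we therefore have, up to errors
of norm $O(\|y\|^3)$,
\begin{equation}\label{insert.eq}
\begin{aligned}
\cC(LY,R)&\approx C-C_+(y-yC_+y)C_-,\\
\cC(L,YR)&\approx C-C_-(y-yC_+y)C_+,\\
\ell(X_1LYR-X_2)&\approx\ell(X_1LR-X_2)+\re\Tr[C_+(y-\tfrac12yC_+y)].
\end{aligned}
\end{equation}

\subsection{The coupled propagator}\label{prop.sec}

For a continuous path $\Lambda$ in $M_2(\cB)$, let $M_{r,s}$, $s\ge r$, solve
\[
dM_{r,s}=M_{r,s}\,d\hat Z_s+M_{r,s}\bigl(\Lambda(s)-\tfrac12\eta(1)\bigr)ds,
\qquad M_{r,r}=1,
\]
and write $M_s=M_{0,s}$. We use two facts from free stochastic calculus
\cite{BS,Nik}. For adapted, norm-continuous $Y$, we have
$\|\int Y\,d\hat Z\|\le K(\int\|Y\|^2ds)^{1/2}$. Also, the It\^o product rule
holds, with $d\hat Z\,Y\,d\hat Z=-\eta(E[Y])\,ds$.

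The first fact and Picard iteration give a unique norm-continuous solution. It
satisfies $M_{r,s}M_{s,s'}=M_{r,s'}$ and is therefore invertible. Since
$J\hat Z^*=-\hat ZJ$, the martingale terms and It\^o corrections in $d(MJM^*)$
cancel, leaving
\begin{equation}\label{MJM.eq}
M_{r,s}JM_{r,s}^*-J=\int_r^sM_{r,s'}(\Lambda J+J\Lambda^*)M_{r,s'}^*\,ds'.
\end{equation}
Call $\Lambda$ \textbf{strict} if it takes values in $\cP_\cB$ and its
off-diagonal entries are invertible. Then $M_{r,s}$ is strictly expanding for
$r<s$.

Next let $y=M_{s,s+\delta}-1$. The norm inequality gives
$\|y\|=O(\delta^{1/2})$ and $y=\hat Z_{s+\delta}-\hat Z_s+O(\delta)$. Let $E'$ be
the conditional expectation onto the algebra generated by $\cB$ and the Brownian
increments outside $[s,s+\delta]$. This algebra is free from the entries of $y$
with amalgamation over $\cB$. So for a matrix $C$ with entries in it, uniformly
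for bounded $C$,
\begin{equation}\label{short.eq}
E'[y]=\delta\bigl(\Lambda(s)-\tfrac12\eta(1)\bigr)+o(\delta),\qquad
E'[yCy]=-\delta\,\eta(E[C])+o(\delta).
\end{equation}

Finally, let $b^1$ be the solution of \eqref{SDE.eq} starting at $1$, so that
$b=xb^1$. When $\Lambda=\hat a$, the matrix $M_s$ is diagonal, and by
\eqref{MJM.eq} it equals $\mathbf b_s=\diag(b^1_s,(b^1_s)^{-*})$. When
$\Lambda=\hat a+\Theta$, the product rule gives
\begin{equation}\label{interaction.eq}
M_s=\tilde M_s\mathbf b_s,\qquad \tilde M'=\tilde M\,\mathbf b\,\Theta\,\mathbf b^{-1}.
\end{equation}
This is an ordinary differential equation. It shows that $M$ is an entire
function of the continuous path $\Theta$, that $\|M_s^{\pm1}\|$ is bounded in
terms of $\int\|\Theta\|$, and that a variation $\dot\Lambda$ produces the
variation $\dot M_s=\int_0^sM_r\dot\Lambda(r)M_{r,s}\,dr$.

For strict $\Lambda$, put
\[
C(s)=\cC(M_{0,s},M_{s,t})=M_s^{-1}C(0)M_s,\qquad
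\cG(s,r)=M_s^{-1}C_\pm(0)M_r,
\]
with the plus sign for $s>r$ and the minus sign for $s<r$. The formula for
$\dot M$ and the first-order terms in \eqref{insert.eq} give the variations
\begin{align}
\bigl(\ell(X_1M_t-X_2)\bigr)^{\textstyle\cdot}
&=\int_0^t\re\Tr[C_+(s)\dot\Lambda(s)]\,ds,\label{var1.eq}\\
\dot C(s)&=-\int_0^t\cG(s,r)\dot\Lambda(r)\cG(r,s)\,dr.\label{var2.eq}
\end{align}

\begin{lemma}\label{limit.lem}
Let $v,w$ be strictly positive continuous scalar functions, and let
$\Lambda=\hat a-\hat z/t+\eps\left(\begin{smallmatrix}0&v\\w&0\end{smallmatrix}\right)$.
As $\eps\downarrow0$, the quantity $\ell(X_1M_t-X_2)$ decreases to its value at
$\eps=0$, which is the right-hand side of \eqref{S0.eq}.
\end{lemma}

\begin{proof}
Call this quantity $f(\eps)$. For $\eps>0$, we have $f'(\eps)\ge0$ by
\eqref{var1.eq}, because $C(s)\in\cP$. Since $M_t$ is entire in $\eps$, the
function $f$ is subharmonic on $\mathbb C$. A line segment is non-thin at its
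endpoint \cite[Section 3.8]{Ransford}, which means that
$\limsup_{\eps\downarrow0}f(\eps)=f(0)$.

At $\eps=0$, we have $M_t=\diag(\gamma,\gamma^{-*})$ with $\gamma=b_t^1/\lambda$,
so $f(0)=2\ell(x\gamma-1)-\ell(\gamma)$. It remains to see that
$\ell(b^1_t)=t\re\tau(a)$. If $b^1_{s+\delta}=b^1_s(1+y)$, then by
\eqref{short.eq},
\[
\ell(1+y)=\re\tau(y-\tfrac12y^2)+o(\delta)=\delta\re\tau(a)+o(\delta),
\]
which proves it.
\end{proof}

\subsection{Removing the noise}

\begin{proposition}\label{BVP.prop}
For every strict $\Lambda$, the problem \eqref{BVP.eq} has exactly one solution,
namely $G(s)=E[C(s)]$. Furthermore,
\begin{equation}\label{det.eq}
\ell(X_1M_t-X_2)=\ell(X_1N(t)-X_2)-\frac12\int_0^t\re\Tr[G_+\eta(G_+)]\,ds.
\end{equation}
\end{proposition}

\begin{proof}
We compute right derivatives. They will turn out to be continuous, so they are
true derivatives. We use the identity
\begin{equation}\label{comm.eq}
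C_-HC_+-C_+HC_-=CH-HC
\end{equation}
and the following consequence of \eqref{short.eq}:
\begin{equation}\label{short2.eq}
E'[y-yC_+y]=\delta\bigl(\Lambda(s)+\eta(E[C])\bigr)+o(\delta).
\end{equation}

\emph{Step 1.} Let $\bar G(s)=E[C(s)]$, which lies in $\cP_\cB$ by Lemma
\ref{expanding.lem}. With $L=M_{0,s}$, $Y=M_{s,s+\delta}$, and
$R=M_{s+\delta,t}$, we have
$\bar G(s+\delta)-\bar G(s)=E[\cC(LY,R)-\cC(L,YR)]$. By \eqref{insert.eq},
\eqref{short2.eq}, and \eqref{comm.eq}, the path $\bar G$ satisfies
\begin{equation}\label{EA.eq}
G'=[G,\Lambda+\eta(G)].
\end{equation}

\emph{Step 2.} Let $G$ be any $\cP_\cB$-valued solution of \eqref{EA.eq}. Define
$H$ and $N$ as in \eqref{BVP.eq}, and put $N_{r,s}=N(r)^{-1}N(s)$. Since $H$ is
strict, $N_{r,s}$ is strictly expanding for $r<s$. We may thus define
\[
\tilde C(s)=\cC(M_{0,s},N_{s,t}),\qquad\Gamma(s)=E[\tilde C(s)].
\]
Passing from $s$ to $s+\delta$ appends $M_{s,s+\delta}$ to the left factor and
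removes $N_{s,s+\delta}=1+\delta H+o(\delta)$ from the right factor. The same
three formulas give
\begin{align*}
\Gamma'&=E\bigl[\tilde C_-H\tilde C_+-\tilde C_+(\Lambda+\eta(\Gamma))\tilde C_-\bigr]\\
&=[\Gamma,H]-E[\tilde C_+\,\eta(\Gamma-G)\,\tilde C_-].
\end{align*}
Hence $\Gamma-G$ solves a homogeneous linear differential equation with bounded
coefficients. If it vanishes at one time, it vanishes identically.

\emph{Step 3.} Since $G(t)=N(t)^{-1}G(0)N(t)$, the boundary condition
$G(t)=\cC(N(t),1)$ in \eqref{BVP.eq} is equivalent to $G(0)=\cC(1,N(t))$, that
is, to $G(0)=\Gamma(0)$. By Step 2, this is equivalent to $G(t)=\Gamma(t)$. But
$\Gamma(t)=\bar G(t)$, and solutions of \eqref{EA.eq} are determined by their
value at $t$. So the boundary condition holds if and only if $G=\bar G$.

\emph{Step 4.} Take $G=\bar G$, so that $\Gamma=G$. By the last line of
\eqref{insert.eq} and by \eqref{short.eq},
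\begin{align*}
\frac d{ds}\ell(X_1M_{0,s}N_{s,t}-X_2)
&=\re\Tr\bigl[G_+\bigl(\Lambda+\tfrac12\eta(G_-)-H\bigr)\bigr]\\
&=-\tfrac12\re\Tr[G_+\eta(G_+)].
\end{align*}
Integrating gives \eqref{det.eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general.thm}]
Combine Proposition \ref{BVP.prop} with the case $v=w=1$ of Lemma
\ref{limit.lem}.
\end{proof}

\section{A scalar system in the elliptic case}\label{scalar.sec}

\subsection{Setting up the system}

In this section and the next, $Z=Z'+\sqrt\kappa\,c$. We apply Section
\ref{BVP.sec} to the noise $Z'$ and the path
\begin{equation}\label{Lambdavw.eq}
\Lambda=\hat a+\hat\zeta+\mat0vw0,\qquad\zeta=-z/t,
\end{equation}
where $v$ and $w$ are strictly positive functions in $C[0,t]$. From now on, $M$,
$C$, and $\cG$ refer to this choice, and the role of $b^1$ is played by $g$.
Unmarked integrals are over $[0,t]$. Put
\[
F(v,w)=\ell(X_1M_t-X_2),\qquad
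\Phi=F(v,w)-\frac1\kappa\int(v-\eps)(w-\eps).
\]
By \eqref{interaction.eq} and Lemma \ref{expanding.lem}, $\Phi$ and $C$ are real
analytic in $(v,w,z,\eps)$. By \eqref{var1.eq}, the critical points of $\Phi$ in
$(v,w)$ are the solutions of
\begin{equation}\label{scalar.eq}
e_1:=v-\eps-\kappa\,\tau(C_{12})=0,\qquad e_2:=w-\eps-\kappa\,\tau(C_{21})=0.
\end{equation}
Solutions of \eqref{scalar.eq} are always understood to be strictly positive.

\begin{lemma}\label{scalar.lem}
For $\eps>0$, the system \eqref{scalar.eq} has exactly one solution. At this
solution, $S(z,\eps)=\Phi$, and $E[C]$ is the path $G$ of Theorem
\ref{general.thm}. For $\eps=0$, the map $(v,w)\mapsto E[C]$ is a bijection from
the solutions of \eqref{scalar.eq} to the nondegenerate solutions of
\eqref{BVP.eq}--\eqref{Lambda.eq}.
\end{lemma}

\begin{proof}
If $\eta'$ is the covariance of $Z'$, then
\[
\eta(G)=\eta'(G)+\kappa\mat0{\tau(G_{12})}{\tau(G_{21})}0.
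\]
So $G$ solves \eqref{BVP.eq} for $\eta$ and \eqref{Lambda.eq} if and only if it
solves \eqref{BVP.eq} for $\eta'$ and \eqref{Lambdavw.eq}, with
$v=\eps+\kappa\tau(G_{12})$ and $w=\eps+\kappa\tau(G_{21})$. When $v,w>0$,
Proposition \ref{BVP.prop} says that this happens if and only if $G=E[C]$. This
gives the bijection for every $\eps\ge0$. The two problems have the same $N$, so
subtracting \eqref{det.eq} for $Z'$ from \eqref{S.eq} gives $S=\Phi$.
\end{proof}

Conjugation by $\diag(e^{\vartheta},1)$ shows that
$F(e^\vartheta v,e^{-\vartheta}w)=F(v,w)$ for constant $\vartheta$.
Differentiating in $\vartheta$, we find that for all $v,w>0$,
\begin{equation}\label{gauge.eq}
\int(we_1-ve_2)=\eps\int(v-w).
\end{equation}
Call a solution \textbf{balanced} if $\int v=\int w$. For $\eps>0$, the solution
is balanced by \eqref{gauge.eq}. For $\eps=0$, every solution has exactly one
balanced rescaling.

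\subsection{The Green function}

Let $\gamma_s=e^{\zeta s}g_s$. On $L^2([0,t];L^2(\cA))$, with $\cA$ acting from
the left, consider the closed operator
\[
Af=\gamma^{-1}(\gamma f)',\qquad \dom A=\{f\mid\gamma f\in H^1,\ f(t)=xf(0)\}.
\]
Its adjoint is $A^*f=-\gamma^*(\gamma^{-*}f)'$, defined for $\gamma^{-*}f\in H^1$
with $f(0)=x^*f(t)$. Put $B=v^{-1/2}Aw^{-1/2}$ and
\[
h=(1+B^*B)^{-1},\quad k=(1+BB^*)^{-1},\quad p=B^*k^{1/2},\quad q=B^*k.
\]
These are bounded operators in the von Neumann tensor product of $\cA$ with the
operators on $L^2[0,t]$. Let $\varphi$ be the natural semifinite trace on this
algebra and $\|\cdot\|_2$ the associated norm. Polar decomposition gives
\begin{equation}\label{pq.eq}
p^*=Bh^{1/2},\quad q=h^{1/2}p=pk^{1/2},\quad pp^*=1-h,\quad p^*p=1-k.
\end{equation}

\begin{lemma}\label{green.lem}
The integral operator with kernel $\cG$ equals
\begin{equation}\label{green.eq}
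\mat Avw{-A^*}^{-1}
=\mat{w^{-1/2}qv^{-1/2}}{w^{-1/2}hw^{-1/2}}{v^{-1/2}kv^{-1/2}}{-v^{-1/2}q^*w^{-1/2}}.
\end{equation}
The operators $h$ and $k$ have finite trace, and for $\beta\in C[0,t]$,
\begin{equation}\label{trace.eq}
\varphi(\beta h)=\int\beta w\,\tau(C_{12}),\qquad
\varphi(\beta k)=\int\beta v\,\tau(C_{21}).
\end{equation}
\end{lemma}

\begin{proof}
The identity \eqref{green.eq} is checked by multiplication. Let
$\psi(s)=\int\cG(s,r)\phi(r)\,dr$. Then $(M\psi)'=M\phi$. By
\eqref{interaction.eq}, this says that $A\psi_1+v\psi_2=\phi_1$ and
$w\psi_1-A^*\psi_2=\phi_2$ as differential expressions. Since $C_+(0)$ and
$C_-(0)$ commute, \eqref{Cpm.eq} gives $X_1C_-(0)=X_2M_t^{-1}C_+(0)$. Hence
$X_1\psi(0)=X_2\psi(t)$, which is the required pair of boundary conditions.

The kernel $\cG$ is continuous on each of the two closed triangles, and it jumps
by the identity matrix across the diagonal. Thus $h$, $k$, and $q$ have bounded
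kernels, and those of $h$ and $k$ are continuous. By \eqref{pq.eq},
$h=h^2+qq^*$ and $k=k^2+q^*q$. The right-hand sides have finite trace, computed
by integrating their continuous kernels along the diagonal. This gives
\eqref{trace.eq}.
\end{proof}

\subsection{The second variation}

Write a variation of $(v,w)$ as $(\alpha v,\beta w)$, and put $u=(\alpha,\beta)$
and $\omega=(vw)^{-1/2}$. We extend the derivatives of $\Phi$ multilinearly to
complex $u$. Since $C_{22}=-C_{11}^*$, formula \eqref{var1.eq} gives
\begin{equation}\label{Phizeta.eq}
\Phi_\zeta=\int\tau(C_{11}).
\end{equation}
Substituting \eqref{green.eq} into \eqref{var2.eq}, we then obtain, for all
$v,w>0$,
\begin{equation}\label{second.eq}
\begin{aligned}
\Phi_{\zeta\bar\zeta}&=\varphi(h\omega k\omega),\\
\Phi_{\zeta u}u&=-\varphi\bigl(\omega(h\beta q+q\alpha k)\bigr),\\
\Phi_{uu}(u,\bar u)&=-\varphi(h\beta h\bar\beta)-\varphi(k\alpha k\bar\alpha)
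+2\re\varphi(q\alpha q^*\bar\beta)-\frac2\kappa\re\int vw\,\alpha\bar\beta.
\end{aligned}
\end{equation}
In particular, $\Phi$ is concave in $w$. For $j\in\{0,1\}$, define
\[
\cL_j(u)=j\,\Phi_{\zeta\bar\zeta}+2j\re(\Phi_{\zeta u}u)+\Phi_{uu}(u,\bar u).
\]

\begin{lemma}\label{squares.lem}
At a solution of \eqref{scalar.eq} with $\eps\ge0$, the following hold for every
complex $\beta\in C[0,t]$.
\begin{enumerate}
\item $\cL_1(0,\beta)\le t/\kappa$. Also $\cL_0(0,\beta)\le0$, with equality only
if $\beta=0$.
\item $\cL_1(-\beta,\beta)>0$. Also $\cL_0(-\beta,\beta)\ge0$, with equality only
if $\beta$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the squares with the help of \eqref{pq.eq}, we find
\begin{align*}
\cL_j(0,\beta)&=j\,\varphi(h\omega^2)
-\bigl\|h^{1/2}\bar\beta h^{1/2}+j\,p\,\omega h^{1/2}\bigr\|_2^2,\\
\cL_j(-\beta,\beta)&=\|\Xi_j\|_2^2+\frac2\kappa\int vw|\beta|^2
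-\varphi\bigl((h+k)|\beta|^2\bigr),
\end{align*}
where $\Xi_j=j\,h^{1/2}\omega k^{1/2}-h^{1/2}\beta p+p\beta k^{1/2}$. By
\eqref{trace.eq} and \eqref{scalar.eq},
\[
\varphi(h\omega^2)=\int\frac{v-\eps}{\kappa v}\le\frac t\kappa,\qquad
\cL_j(-\beta,\beta)=\|\Xi_j\|_2^2+\frac\eps\kappa\int(v+w)|\beta|^2.
\]
Since $h$ is injective, Point 1 follows. For Point 2, we must show that
$\Xi_j=0$ forces $j=0$ and $\beta$ constant.

The ranges of $h^{1/2}$ and $k^{1/2}$ are $w^{1/2}\dom A$ and
$v^{1/2}\dom A^*$. Take $f_1\in\dom A$ and $f_2\in\dom A^*$, and write
$w^{1/2}f_1=h^{1/2}\xi_1$ and $v^{1/2}f_2=k^{1/2}\xi_2$. The function
$m(s)=\langle f_2(s),f_1(s)\rangle$ has derivative
$\langle f_2,Af_1\rangle-\langle A^*f_2,f_1\rangle$. So if $\Xi_j=0$,
\[
0=\langle\Xi_j\xi_2,\xi_1\rangle=\int(jm+\beta m').
\]
Every smooth $m$ with compact support in $(0,t)$ arises in this way, so
$\beta'=j$. For general $f_1,f_2$, we have
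$m(0)=m(t)=\langle f_2(t),xf_1(0)\rangle$, and the integral equals $jt\,m(0)$.
Since $x\ne0$, we can arrange that $m(0)\neq0$. Thus $j=0$ and $\beta$ is
constant.
\end{proof}

\begin{proposition}\label{branch.prop}
Every balanced solution of \eqref{scalar.eq}, at a point $(z_0,\eps_0)$ with
$\eps_0\ge0$, lies on a real analytic family of balanced solutions defined for
$(z,\eps)$ near $(z_0,\eps_0)$. If $\Psi(z,\eps)$ is the value of $\Phi$ along
this family, then
\[
0<\Psi_{z\bar z}(z_0,\eps_0)\le\frac1{\kappa t}.
\]
\end{proposition}

\begin{proof}
Split each $u=(\alpha,\beta)$ as $u=u_++u_-$, with $u_+=(\alpha,-\alpha)$ and
$u_-=(0,\alpha+\beta)$. If $u$ is in the kernel of $\Phi_{uu}$, then
$\cL_0(u_+)=\cL_0(u_-)$. By Lemma \ref{squares.lem}, both sides vanish, and $u$
is a constant multiple of $(1,-1)$.

Introduce an extra real unknown $\varsigma$ and consider the system
\[
e_1=\varsigma v,\qquad e_2=-\varsigma w,\qquad\int(v-w)=0.
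\]
By \eqref{gauge.eq}, all its solutions have $\varsigma=0$. By \eqref{var2.eq}
and the piecewise continuity of $\cG$, its linearization at our solution is a
compact perturbation of the identity on $C[0,t]^2\times\mathbb R$. Take an
element $(u,\dot\varsigma)$ of the kernel. Differentiating \eqref{gauge.eq} shows
that $\dot\varsigma=0$. Then $u$ is a multiple of $(1,-1)$, and the last equation
forces $u=0$. The linearization is therefore invertible, and the analytic
implicit function theorem provides the family.

Along the family, let $u=(v_{\bar\zeta}/v,\,w_{\bar\zeta}/w)$. Differentiating
$\Phi_u=0$ with respect to $\bar\zeta$ shows that $u$ is a stationary point of
$\cL_1$, and that
$\Psi_{\zeta\bar\zeta}=\Phi_{\zeta\bar\zeta}+\Phi_{\zeta u}u=\cL_1(u)$.
Stationarity gives $\cL_1(u_\pm)=\cL_1(u)+\cL_0(u_\mp)$. By Lemma
\ref{squares.lem},
\[
0<\cL_1(u_+)\le\cL_1(u)\le\cL_1(u_-)\le t/\kappa.
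\]
Finally, $\Psi_{z\bar z}=t^{-2}\Psi_{\zeta\bar\zeta}$.
\end{proof}

\section{Letting $\eps$ tend to zero}\label{limit.sec}

By \eqref{S0.eq}, the Brown measure on $\mathbb C\setminus\{0\}$ is given, in
the local coordinate $z=\log\lambda$, by the distribution
$\pi^{-1}S_{z\bar z}(z,0)$. We treat in turn the set $\Sigma_t$, its complement,
and the origin.

\subsection{Inside $\Sigma_t$}

\begin{proposition}\label{inside.prop}
On $\mathbb C\setminus\{0\}$, the measure $\mu_{b_t}$ has a density bounded by
$1/(\pi\kappa t|\lambda|^2)$. The set $\Sigma_t$ is open. For
$\lambda\in\Sigma_t$, the balanced solution at $\eps=0$ is unique and is the
limit of the solutions with $\eps>0$, and $\tau(G_{11}(s))$ is independent of
$s$. On $\Sigma_t$, the density is real analytic, strictly positive, and given by
\eqref{W.eq}.
\end{proposition}

\begin{proof}
For $\eps>0$, Lemma \ref{scalar.lem} and Proposition \ref{branch.prop} give
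$0<S_{z\bar z}\le1/(\kappa t)$. By Theorem \ref{general.thm} and monotone
convergence, $S(\cdot,\eps)\to S(\cdot,0)$ in $L^1_{\mathrm{loc}}$. This proves
the first claim.

If $\lambda\in\Sigma_t$, apply Proposition \ref{branch.prop} to a balanced
solution at $\eps_0=0$. The resulting family shows that $\Sigma_t$ is open. For
$\eps>0$, the family must agree with the unique solution in Lemma
\ref{scalar.lem}, which gives uniqueness at $\eps=0$. It also gives $\Psi=S$ for
$\eps>0$, and hence for $\eps=0$. Thus $S(\cdot,0)$ is real analytic near $z$,
with $S_{z\bar z}>0$.

By \eqref{Phizeta.eq} and criticality, $S_z=-t^{-1}\int\tau(G_{11})$. At
$\eps=0$, the differential equation in \eqref{BVP.eq} gives
\[
\tau(G_{11})'=\tau(G_{12}Z_1^*G_{21}Z_1)-\tau(Z_1G_{12}Z_1^*G_{21})=0,
\]
and \eqref{W.eq} follows.
\end{proof}

\subsection{A Harnack inequality}

Make $\dom A$ a Hilbert space with squared norm
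\[
\cE[f]=\int\bigl(v^{-1}\|Af\|^2+w\|f\|^2\bigr),
\]
and let $\pi_s:\dom A\to L^2(\cA)$ be evaluation at $s$. The operator associated
with the form $\cE$ is $w+A^*v^{-1}A$, so its inverse has the continuous kernel
$\pi_s\pi_r^*$. By \eqref{green.eq}, this inverse is $\cG_{12}$. Hence
$C_{12}(s)=\pi_s\pi_s^*$, and
\begin{equation}\label{sup.eq}
n(s)^2:=\tau(C_{12}(s))=\|\pi_s^*1\|^2=\max_{f\ne0}\frac{|\tau(f(s))|^2}{\cE[f]}.
\end{equation}
The same statements hold for $C_{21}$, with $(A,\gamma,v,w)$ replaced by
$(A^*,\gamma^{-*},w,v)$.

\begin{lemma}\label{harnack.lem}
Fix $z$. For $0<\eps\le1$, let $(v,w)$ solve \eqref{scalar.eq}, and put
$\nu=\int v=\int w$. Then
\[
\nu\le K,\qquad K^{-1}\le v/\nu\le K,\qquad K^{-1}\le w/\nu\le K,
\]
with $K$ independent of $\eps$ and of $x$. The functions $v/\nu$ and $w/\nu$ are
equicontinuous as $\eps$ varies.
\end{lemma}

\begin{proof}
We have $f(s)=\gamma_s^{-1}\gamma_rf(r)+\gamma_s^{-1}\int_r^s\gamma Af$. By
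Cauchy--Schwarz,
$\|\pi_s-\gamma_s^{-1}\gamma_r\pi_r\|\le K|\int_r^sv|^{1/2}$. For $y\in\cA$, we
also have $\|\pi_r^*y\|^2=\tau(y^*C_{12}(r)y)\le\|y\|^2n(r)^2$. Therefore
\begin{equation}\label{modulus.eq}
|n(s)-n(r)|\le\|\gamma_s^{-1}\gamma_r-1\|\,n(r)+K\Bigl|\int_r^sv\Bigr|^{1/2}.
\end{equation}
Since $v=\eps+\kappa n^2$, it follows that $v(s)\le Kv(r)+K|\int_r^sv|$.
Gr\"onwall's inequality gives $\max v\le K\min v$, and then \eqref{modulus.eq}
gives the equicontinuity of $v/\nu$. The argument for $w$ is the same.

For $0<\delta\le t$ and an interval $I\ni s$ of length $\delta$, we have
\[
\|\gamma_sf(s)\|^2\le\frac2\delta\int_I\|\gamma f\|^2+2\delta\int_I\|\gamma Af\|^2.
\]
So $n(s)^2\le K((\delta\nu)^{-1}+\delta\nu)$, and hence
$\nu\le K(\eps+(\delta\nu)^{-1}+\delta\nu)$. Choosing $\delta$ with
$K\delta\le1/2$ bounds $\nu$. None of these estimates involves $x$.
\end{proof}

\subsection{Outside $\Sigma_t$}

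\begin{lemma}\label{outside.lem}
Let $\lambda\notin\Sigma_t\cup\{0\}$. Then $v,w\to0$ uniformly as
$\eps\downarrow0$, and
\[
\ell(b_t-\lambda)=\ell(g_tx-\lambda),\qquad\tau(|g_tx-\lambda|^{-2})<\infty.
\]
\end{lemma}

\begin{proof}
If $\nu$ did not tend to zero, Lemma \ref{harnack.lem} and the Arzel\`a--Ascoli
theorem would produce a solution of \eqref{scalar.eq} at $\eps=0$. So
$\nu\to0$, and $v,w\to0$ uniformly.

Lemma \ref{limit.lem}, applied to $Z'$, gives $F(v,w)\ge F(0,0)$. Together with
upper semicontinuity, this shows that $F(v,w)\to F(0,0)$. Since $S(z,\eps)=\Phi$,
we get $S(z,0)=F(0,0)$, that is, $\ell(b_t-\lambda)=\ell(xg_t-\lambda)$. The
operators $xg_t$ and $g_tx$ are similar, so the first identity holds.

For $\xi\in L^2(\cA)$, define $f\in\dom A$ by
$\gamma_sf(s)=\xi+(s/t)(\gamma_tx-1)\xi$. Then $f(0)=\xi$ and
\[
\cE[f]\le K\nu^{-1}\bigl\langle(|\gamma_tx-1|^2+\nu^2)\xi,\xi\bigr\rangle.
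\]
Taking $\xi=(|\gamma_tx-1|^2+\nu^2)^{-1}$ in \eqref{sup.eq} gives
$n(0)^2\ge K^{-1}\nu\,\tau(\xi)$. On the other hand,
$\kappa n(0)^2\le v(0)\le K\nu$. So $\tau(\xi)$ stays bounded as $\nu\to0$. Since
$\gamma_t=g_t/\lambda$, monotone convergence finishes the proof.
\end{proof}

We have no information on the regularity of $\partial\Sigma_t$, so we cannot
apply Green's identity there, as is done in \cite{DHK}. We use two known results
instead.

The first is due to Haagerup and Schultz \cite[Proposition 2.16 and Theorem
2.19]{HS}: if $\tau(|y-\lambda|^{-2})<\infty$, then
$\int|\xi-\lambda|^{-2}\,d\mu_y(\xi)\le\tau(|y-\lambda|^{-2})$. Erd\H os and Ji
\cite{EJ} make related use of the finiteness of this trace in the additive
setting. The second is due to Ambrosio, Ponce, and Rodiac \cite[Theorem
1.1]{APR}: if $f$ is locally integrable and $\Delta f$ is a locally finite signed
measure, then the absolutely continuous part of $\Delta f$ vanishes almost
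everywhere on $\{f=0\}$.

\begin{proposition}\label{outside.prop}
The set $O=\mathbb C\setminus(\Sigma_t\cup\{0\})$ has $\mu_{b_t}$-measure zero.
\end{proposition}

\begin{proof}
By Lemma \ref{outside.lem} and the first result, the $\mu_{g_tx}$-measure of the
disk of radius $\delta$ about any point of $O$ is $o(\delta^2)$. Hence the
absolutely continuous part of $\mu_{g_tx}$ vanishes on $O$. Apply the second
result to $f(\lambda)=\ell(b_t-\lambda)-\ell(g_tx-\lambda)$, which is zero on
$O$. It shows that the absolutely continuous part of $\mu_{b_t}$ also vanishes on
$O$. By Proposition \ref{inside.prop}, $\mu_{b_t}$ has no singular part there.
\end{proof}

\subsection{At the origin}

\begin{proposition}\label{origin.prop}
There is a constant $K$ such that for all $\lambda\neq0$,
\[
\bigl|2\ell(b_t-\lambda)-\tau[\log(x^*x+|\lambda|^2)]\bigr|\le K.
\]
Consequently, $\mu_{b_t}(\{0\})=\tau(1_{\{0\}}(x^*x))$.
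\end{proposition}

\begin{proof}
The upper bound on $\ell(b_t-\lambda)$ follows from
$(b_t-\lambda)(b_t-\lambda)^*\le K(xx^*+|\lambda|^2)$.

For the lower bound, use the preceding results with $x/\lambda$ in place of $x$
and with $z=0$. Let $(v,w)$ be the solution at $\eps\in(0,1]$. Since $\Phi$ is
concave and critical in $w$, and $F$ is invariant under rescaling,
\[
S(0,\eps)=\Phi(v,w)\ge\Phi(v,1/\nu)\ge F(v/\nu,1)-1/\kappa.
\]
By Lemma \ref{harnack.lem}, $v/\nu$ is bounded above and below independently of
$\lambda$ and $\eps$. By \eqref{interaction.eq} and \eqref{MJM.eq}, the matrix
$M_t$ for the pair $(v/\nu,1)$ then satisfies the hypothesis of Lemma
\ref{expanding.lem} with uniform constants. That lemma gives
$F(v/\nu,1)\ge\tau[\log(1+|x/\lambda|^2)]-K$. Letting $\eps\downarrow0$ and
adding $\log|\lambda|^2$ proves the lower bound.

The mean of $\ell(b_t-\lambda)$ over the circle $|\lambda|=\delta$ is
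$\int\log\max(|\xi|,\delta)\,d\mu_{b_t}(\xi)$. Divided by $\log\delta$, this tends
to $\mu_{b_t}(\{0\})$ as $\delta\to0$. Likewise,
$\tau[\log(x^*x+\delta^2)]/\log\delta^2$ tends to $\tau(1_{\{0\}}(x^*x))$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Proposition \ref{inside.prop}, together with the bijection in Lemma
\ref{scalar.lem}, gives all the statements about $\Sigma_t$, $G$, and $W_t$. By
Proposition \ref{outside.prop}, the only remaining mass is at the origin, and
Proposition \ref{origin.prop} computes it.
\end{proof}

\section{Further properties of the Brown measure}

\subsection{The region $\Sigma_t$}

We use the following elementary fact. Let $\cK$ be a positive linear map on a
unital $C^*$-algebra, and let $v$ be positive and invertible. If $\cK v\ge mv$
with $m\ge0$, the spectral radius of $\cK$ is at least $m$. If $\cK v\le mv$, it
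is at most $m$. Both follow by iteration, since $\|\cK^n\|$ is comparable to
$\|\cK^nv\|$.

\begin{proof}[Proof of Proposition \ref{region.prop}]
The first claim is contained in Lemma \ref{outside.lem}. Suppose, then, that
$(\gamma_tx-1)^{-1}\in L^2(\tau)$. For $f\in\dom A$, we have
$(\gamma_tx-1)f(0)=\int\gamma Af$, and therefore
\[
\tau(f(s))=\int\tau[\chi(s,r)(Af)(r)]\,dr,\qquad
\chi(s,r)=\gamma_s^{-1}\bigl((\gamma_tx-1)^{-1}+1_{r<s}\bigr)\gamma_r.
\]
Let $\cK$ be the operator with kernel $\|\chi(s,r)\|^2_{L^2(\tau)}$. This kernel
is $|\lambda|^{2(s-r)/t}$ times the one in the statement, so the two operators
are similar. Since $(\gamma_tx-1)^*$ is injective, so is $A^*$, and $A$ has dense
range. Hence, for any continuous $v>0$,
\begin{equation}\label{Kv.eq}
(\cK v)(s)=\sup_{f\ne0}\frac{|\tau(f(s))|^2}{\int v^{-1}\|Af\|^2}.
\end{equation}

If $\lambda\in\Sigma_t$, take a solution $(v,w)$ at $\eps=0$. The maximum in
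\eqref{sup.eq} is attained and $w>0$, so $v=\kappa n^2<\kappa\cK v$ at every
point. By continuity, the spectral radius exceeds $1/\kappa$.

If $\lambda\notin\Sigma_t$, then $\nu\to0$ as $\eps\downarrow0$. Along a
subsequence, $v/\nu$ converges uniformly to some $v_0>0$, and then
$\nu\,\cE[f]\to\int v_0^{-1}\|Af\|^2$ for each fixed $f$. Since $v\ge\kappa n^2$,
we get $v_0\ge\kappa\cK v_0$ from \eqref{sup.eq} and \eqref{Kv.eq}. So the
spectral radius is at most $1/\kappa$.
\end{proof}

\subsection{The case $x=1$}

\begin{proof}[Proof of Theorem \ref{coth.thm}]
When $x=1$, we have $\cC(L,R)=\frac12(RL-1)^{-1}(RL+1)$. Let $\eps>0$ and
consider the propagator for $Z$ and the constant path \eqref{Lambda.eq}.
Exchanging the Brownian increments on $[0,s]$ and $[s,t]$ does not change their
joint law with $\cB$. So $M_{s,t}M_{0,s}$ and $M_{0,t}$ have the same joint law
with $\cB$, and $G$ is constant by Proposition \ref{BVP.prop}. In the elliptic
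case, a nondegenerate solution is, up to rescaling, a limit of these constant
solutions, by Proposition \ref{inside.prop}.

For constant $G$ in either case, $H$ is strict, so $e^{tH}-1$ is invertible by
Lemma \ref{expanding.lem}. The boundary condition then becomes \eqref{coth.eq},
which in turn implies $[G,H]=0$.
\end{proof}

By the partial fraction expansion of $\coth$, we may write \eqref{coth.eq} as
\begin{equation}\label{ML.eq}
G=\sum_{n\in\mathbb Z}(tH+2\pi in)^{-1},
\end{equation}
where the symmetric partial sums converge in norm. For $R>0$, the scalar version
of the expansion reads
\begin{equation}\label{MLscalar.eq}
\sum_n\frac{R-i(\theta-2\pi n)}{R^2+(\theta-2\pi n)^2}
=\frac{\sinh R-i\sin\theta}{2(\cosh R-\cos\theta)}.
\end{equation}
Its real part shows that $\sum_n|z-2\pi in|^{-2}=1/T(e^z)$.

\begin{proof}[Proof of Corollary \ref{drift.cor}]
Here $\kappa=1$ and $Z'=0$, and a balanced solution has $v=w$ constant. With
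$u=t^2v^2$,
\[
(tH+2\pi in)^{-1}=\mat{a_n}{tv}{tv}{-a_n^*}^{-1}
=\mat{h_na_n^*}{tv\,h_n}{tv\,k_n}{-a_nh_n}.
\]
Since $\tau(h_n)=\tau(k_n)$, both equations in \eqref{scalar.eq} reduce to
$\sum_n\tau(h_n)=1/t$. As $u$ runs through $(0,\infty)$, the sum decreases
strictly from $\sum_n\tau(|a_n|^{-2})$ to $0$. This identifies $\Sigma_t$.

Next, $\partial_{\bar z}h_n=h_n(a_n-u_{\bar z})h_n$ and $a_nh_na_n^*=1-uk_n$.
Therefore
\[
-\partial_{\bar z}\tau(h_na_n^*)=u\,\tau(h_nk_n)+u_{\bar z}\,\tau(h_n^2a_n^*).
\]
Differentiating the equation for $u$ gives
$u_{\bar z}\sum_n\tau(h_n^2)=\sum_n\tau(a_nh_n^2)$. All the differentiated series
converge locally uniformly, and \eqref{W.eq} yields the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hermitian.cor}]
By hypothesis, the diagonal part of $H$ is $-\hat z/t$. Write
$P=H_{12}=\eps+\eta_0(G_{12})$ and $Q=H_{21}$. These are positive and invertible,
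both when $\eps>0$ and for a nondegenerate solution. Let
$\psi(u)=\sum_n(u+|z-2\pi in|^2)^{-1}$. This function is strictly decreasing,
with $\psi(0)=1/T(\lambda)$. From \eqref{ML.eq},
\[
G_{12}=t\,P^{1/2}\,\psi(t^2P^{1/2}QP^{1/2})\,P^{1/2}.
\]

If $\lambda\in\Sigma_t$, take $\eps=0$. Then $P\le t\psi(u)\eta_0(P)$ for some
$u>0$. So $1\le t\psi(u)r_0<tr_0/T(\lambda)$.

If $\lambda\notin\Sigma_t\cup\{0\}$, let $\eps\downarrow0$. By Lemma
\ref{outside.lem}, $\tau(G_{12})$ and $\tau(G_{21})$ tend to zero. For $y\ge0$,
freeness gives
\[
\eta_0(y)=\sum_j\bigl(\mathrm{id}\otimes\tau(y\,\cdot)\bigr)(U_jU_j^*)\le K\tau(y),
\]
and similarly $E[Z_1^*yZ_1]\le K\tau(y)$. Hence $u:=t^2\|P\|\|Q\|\to0$. Since
$P\ge t\psi(u)\eta_0(P)$, we have $t\psi(u)r_0\le1$, and in the limit
$tr_0\le T(\lambda)$.
\end{proof}

\subsection{An anisotropic example}\label{example.sec}

Let $db=b\,y\,dc$ with $b_0=1$, where $y\in\cB$ is positive and invertible. The
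noise $yc$ has the same covariance as $(y^2-\kappa)^{1/2}c'+\sqrt\kappa\,c$, where
$\kappa=\|y^{-1}\|^{-2}$ and $c'$ is a free copy of $c$. It is therefore
uniformly elliptic, and Corollary \ref{hermitian.cor} gives
$\Sigma_t=\{T<t\,\tau(y^2)\}$.

Here $H_{12}=\tau(G_{12})y^2$ and $H_{21}=\tau(y^2G_{21})$, so the entries of $H$
commute. Write $z=\rho+i\theta$, define $u>0$ by $t^2H_{12}H_{21}=uy^2$, and put
$R=(\rho^2+uy^2)^{1/2}$. Then \eqref{ML.eq} and \eqref{MLscalar.eq} give
\[
\tau\left[\frac{y^2\sinh R}{2R(\cosh R-\cos\theta)}\right]=\frac1t,\qquad
-\tau(G_{11})=\tau\left[\frac{\rho R^{-1}\sinh R-i\sin\theta}{2(\cosh R-\cos\theta)}\right].
\]
The first equation determines $u$, and the second gives the density through
\eqref{W.eq}.

When $y=1$, the first equation says that $e^R=r_t(\theta)$, and the second becomes
\[
-\tau(G_{11})=\frac\rho t-\frac{i\,r_t(\theta)\sin\theta}{r_t(\theta)^2+1-2r_t(\theta)\cos\theta}.
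\]
Applying $\partial_{\bar z}=\frac12(\partial_\rho+i\partial_\theta)$, we recover
the formula \eqref{DHK.eq} of Driver, Hall, and Kemp.

\begin{thebibliography}{99}

\bibitem{AK} J. Alt and T. Kr\"uger, Brown measures of deformed
$L^\infty$-valued circular elements, arXiv:2409.15405.

\bibitem{APR} L. Ambrosio, A. C. Ponce, and R. Rodiac, Critical weak-$L^p$
differentiability of singular integrals, \textit{Rev. Mat. Iberoam.}
\textbf{36} (2020); arXiv:1810.03924.

\bibitem{BYZ} S. Belinschi, Z. Yin, and P. Zhong, The Brown measure of a sum of
two free random variables, one of which is triangular elliptic,
arXiv:2209.11823.

\bibitem{Biane} P. Biane, Segal--Bargmann transform, functional calculus on
matrix spaces and the theory of semi-circular and circular systems,
\textit{J. Funct. Anal.} \textbf{144} (1997), 232--286.

\bibitem{BS} P. Biane and R. Speicher, Stochastic calculus with respect to free
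Brownian motion and analysis on Wigner space, \textit{Probab. Theory Related
Fields} \textbf{112} (1998), 373--409.

\bibitem{BCC} C. Bordenave, P. Caputo, and D. Chafa\"{\i}, Spectrum of Markov
generators on sparse random graphs, \textit{Comm. Pure Appl. Math.} \textbf{67}
(2014), 621--669.

\bibitem{BCKP} T. Brailovskaya, N. A. Cook, T. Kemp, and F. Parraud, Eigenvalues
of Brownian motions on $\mathrm{GL}(N,\mathbb C)$, arXiv:2511.10535.

\bibitem{Br} L. G. Brown, Lidski\u{\i}'s theorem in the type II case. \textit{In}
Geometric methods in operator algebras (Kyoto, 1983), 1--35, Pitman Res. Notes
Math. Ser. 123, Longman, 1986.

\bibitem{Lima} B. K. Driver, B. C. Hall, C.-W. Ho, T. Kemp, Y. Nemish, E. A.
Nikitopoulos, and F. Parraud, Matrix random walks and the lima bean law,
arXiv:2510.10712.

\bibitem{DHK} B. K. Driver, B. C. Hall, and T. Kemp, The Brown measure of the
free multiplicative Brownian motion, \textit{Probab. Theory Related Fields}
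\textbf{184} (2022), 209--273; arXiv:1903.11015.

\bibitem{EH} S. Eaknipitsari and B. C. Hall, Support of the Brown measure of a
family of free multiplicative Brownian motions with non-negative initial
condition, arXiv:2503.19682.

\bibitem{EJ} L. Erd\H os and H. C. Ji, Density of Brown measure of free circular
Brownian motion, arXiv:2307.08626.

\bibitem{HS} U. Haagerup and H. Schultz, Brown measures of unbounded operators
affiliated with a finite von Neumann algebra, \textit{Math. Scand.} \textbf{100}
(2007), 209--263.

\bibitem{HH} B. C. Hall and C.-W. Ho, The Brown measure of a family of free
multiplicative Brownian motions, arXiv:2104.07859.

\bibitem{HZ} C.-W. Ho and P. Zhong, Brown measures of free circular and
multiplicative Brownian motions with self-adjoint and unitary initial
conditions, arXiv:1908.08150.

\bibitem{Kemp} T. Kemp, The large-$N$ limits of Brownian motions on
$\mathbb{GL}_N$, \textit{Int. Math. Res. Not.} (2016), 4012--4057.

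\bibitem{Nik} E. A. Nikitopoulos, It\^o's formula for noncommutative $C^2$
functions of free It\^o processes, \textit{Doc. Math.} \textbf{27} (2022).

\bibitem{Ransford} T. Ransford, Potential theory in the complex plane, Cambridge
University Press, 1995.

\bibitem{Zhong} P. Zhong, Brown measure of the sum of an elliptic operator and a
free random variable in a finite von Neumann algebra, arXiv:2108.09844.

\end{thebibliography}
\end{document}
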